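\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left| #1 \right|}

\title{Lightly twisted plat diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $2m$-plat with $m\ge 3$ and at least three rows is hyperbolic if no twist box is empty and the boxes in a border of thickness two have at least two crossings each. In particular, all $2$-highly twisted plats of these sizes are hyperbolic. This lowers the constant $3$ of Lazarovich, Moriah and Pinsky to its optimal value for plats, whereas for general diagrams $3$ cannot be lowered. The proof is an Euler characteristic count which applies to singular as well as embedded surfaces.
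\end{abstract}

\maketitle

\section{Introduction}

By Thurston's work \cite{Thurston}, a link in $S^3$ is hyperbolic unless its exterior is reducible, contains an essential torus, or is Seifert fibered. These obstructions can be well hidden in a diagram, and one would like conditions which exclude them at a glance.

The model for such conditions is Menasco's theorem on prime alternating links \cite{Menasco}. For other diagrams the usual substitute for alternation is twisting. A diagram is \emph{$c$-highly twisted} if each twist region has at least $c$ crossings. Futer and Purcell \cite{FP} used Dehn filling to show that a prime, twist-reduced, $6$-highly twisted diagram with at least two twist regions represents a hyperbolic link. Lazarovich, Moriah and Pinsky replaced $6$ by $3$, first for plats \cite{LMP1} and then for all such diagrams \cite{LMP2}. In \cite{LMP2} they also give a non-hyperbolic link with a $2$-highly twisted diagram, so $3$ is optimal in general. Other criteria restrict the signs of the crossings \cite{FKP,RT}, or apply to tall $3$-highly twisted plats \cite{JM,BS}.

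For plats much less twisting is needed, and only near the border. The notation in the following statement is recalled in Section~\ref{sec: prelim}.

\begin{theorem}\label{thm: main}
Let $L$ be a $2m$-plat, $m\ge 3$, with an odd number $n\ge 3$ of rows and with non-zero twist coefficients $a_{i,j}$. Suppose that $\abs{a_{i,j}}\ge 2$ throughout the first two and the last two rows, and for the first two and the last two entries of every row. Then $L$ is hyperbolic.
\end{theorem}

\begin{corollary}\label{cor: main}
Every $2$-highly twisted $2m$-plat with $m\ge3$ and $n\ge 3$ is hyperbolic.
\end{corollary}

There is no condition on the signs, and all but $O(m+n)$ of the boxes may hold a single crossing. The theorem becomes false if two crossings are replaced by one, if the border is given thickness one, or if the interior boxes may be empty (Proposition~\ref{prop: sharp}). The excluded sizes are classical: $n=1$ gives connected sums of $(2,a)$-torus links, and $m=2$ gives links of bridge number at most two.

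The closest precedent for a hypothesis of this shape is due to Wu \cite{Wu}, who constructs essential surfaces in plats with non-empty interior boxes and sufficiently twisted outermost boxes. A block of single crossings in a plat is a piece of a weave; hyperbolic weaves in the thickened torus were characterized by Yoshida \cite{Yoshida}.

We take from \cite{LMP1,LMP2} the idea of dividing the Euler characteristic of a surface among its curves of intersection with the diagram, and of handing the positive share of short curves to their neighbors. Our rule for the handover depends only on pairs of consecutive crossings along a curve. It is therefore a weight test in the tradition of \cite{Weinbaum,Gersten,HR}, and it does not require the surface to be embedded. This disposes of spheres and of the annuli that we need to consider. A torus is then excluded by showing that it must reach the first row of the plat, and that it cannot do so.

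We do not know whether more twisting can make up for a thinner border.

\begin{question}
Is there a constant $c$ such that Theorem~\ref{thm: main} holds for a border of thickness one whose boxes have at least $c$ crossings?
\end{question}

\section{Preliminaries}\label{sec: prelim}

\subsection{Plats.}
Fix $m\ge 3$ and an odd $n\ge3$. Consider the braid $b_1b_2\cdots b_n$ on $2m$ strands, drawn downwards, where
\[
b_i=\sigma_2^{a_{i,1}}\sigma_4^{a_{i,2}}\cdots\sigma_{2m-2}^{a_{i,m-1}}\quad(i\text{ odd}),\qquad
b_i=\sigma_1^{a_{i,1}}\sigma_3^{a_{i,2}}\cdots\sigma_{2m-1}^{a_{i,m}}\quad(i\text{ even}).
\]
Joining strands $2j-1$ and $2j$ at the top and at the bottom, for every $j$, gives the \emph{$2m$-plat} with coefficients $a_{i,j}$. The power of $\sigma_k$ in $b_i$ is the \emph{box} $[i,k]$. It lies in \emph{row} $i$ and \emph{column} $k$, and $i+k$ is odd. A box is \emph{single} if it has one crossing and \emph{twisted} if it has more. Until Proposition~\ref{prop: sharp}, $L$ is as in Theorem~\ref{thm: main}. So no box is empty, and
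\begin{equation}\label{eq: single}
\text{every single box $[i,k]$ satisfies}\quad 3\le i\le n-2,\quad 5\le k\le 2m-5 .
\end{equation}

\subsection{Regions and edges.}
The bounded regions of the plat are labeled by the pairs $(i,k)$ with $1\le i\le n$, $1\le k\le 2m-1$ and $i+k$ even. The box $[i,k]$ has the \emph{side regions} $(i,k\pm1)$ to its left and right, and the \emph{end regions} $(i\pm1,k)$ above and below it. A label which is out of range denotes the unbounded region $O$. Two bounded regions are adjacent when both their rows and their columns differ by one. The regions adjacent to $O$ are those in rows $1,n$ or in columns $1,2m-1$; we call them \emph{marginal}. The parity of the row is a checkerboard coloring, with $O$ even.

An edge of a diagram is \emph{alternating} if it belongs to the over-strand at one end and to the under-strand at the other.

\subsection{Corners.}
We first make the four corners alternating. The boxes $[1,2]$ and $[2,1]$ form a rational tangle, which is alternating if $a=a_{1,1}$ and $b=a_{2,1}$ have opposite signs. Otherwise $a,b\ge 2$ up to a mirror image, and
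\[
b-\frac1a=(b-1)+\cfrac{1}{1+\cfrac{1}{a-1}}\,.
\]
By the classification of rational tangles \cite{Conway}, the tangle is isotopic to an alternating one in which $[2,1]$ has lost one crossing, and $[1,2]$ consists of one crossing on top of a horizontal twist of $a-1$ crossings. We make this change at every corner which needs it, and call the resulting diagram $D$. The boxes and regions keep their labels. If $n=3$ then $[2,1]$ may lose two crossings and become empty, in which case the regions $(1,1)$ and $(3,1)$ merge.

We fix notation at the top left corner, see Figure~\ref{fig: corner}. All definitions and statements apply to the other corners by symmetry. The \emph{corner box} $U=[1,2]$ consists of a top crossing $x$ and, below it, a vertical or horizontal twist. The \emph{corner tangle} $K$ is $U\cup[2,1]$ if $n\ge5$, and $U\cup[2,1]\cup[3,2]$ if $n=3$. It is surrounded by the regions
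\[
O,\qquad p=(1,3),\qquad q=(2,2),\qquad r=\begin{cases}(3,1)& n\ge5,\\ (3,3)& n=3.\end{cases}
\]
The edges $e_1,e_2,e_3,e_4$ leaving $K$ separate $O$ from $p$, $p$ from $q$, $q$ from $r$, and $r$ from $O$, respectively. We write $c=(1,1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.3cm,bx/.style={draw,minimum width=10mm,minimum height=6mm,inner sep=1pt,font=\small}]
\node[bx,fill=black!12] (b12) at (2,-1) {$U$};
\node[bx,fill=black!12] (b21) at (1,-2) {$[2,1]$};
\node[bx] (b14) at (4,-1) {$[1,4]$};
\node[bx] (b23) at (3,-2) {$[2,3]$};
\node[bx] (b25) at (5,-2) {$[2,5]$};
\node[bx] (b32) at (2,-3) {$[3,2]$};
\node[bx] (b34) at (4,-3) {$[3,4]$};
\node[bx] (b41) at (1,-4) {$[4,1]$};
\node[bx] (b43) at (3,-4) {$[4,3]$};
\draw (b12.south west)--(b21.north east);
\draw (b12.north west) to[out=160,in=100] (b21.north west);
\draw (b12.north east) to[bend left=25] node[above]{$e_1$} (b14.north west);
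\draw (b12.south east)-- node[above right=-2pt]{$e_2$} (b23.north west);
\draw (b21.south east)-- node[above right=-2pt]{$e_3$} (b32.north west);
\draw (b21.south west) to[bend right=20] node[left]{$e_4$} (b41.north west);
\draw (b14.south west)--(b23.north east);
\draw (b14.south east)--(b25.north west);
\draw (b23.south west)--(b32.north east);
\draw (b23.south east)--(b34.north west);
\draw (b25.south west)--(b34.north east);
\draw (b32.south west)--(b41.north east);
\draw (b32.south east)--(b43.north west);
\draw (b34.south west)--(b43.north east);
\foreach \b in {b14,b25} \draw (\b.north east)--++(0.2,0.2);
\foreach \b in {b25,b34,b41,b43} \draw (\b.south east)--++(0.2,-0.25);
\foreach \b in {b41,b43} \draw (\b.south west)--++(-0.2,-0.25);
\node at (0.3,-0.7) {$O$};
\node at (1.15,-1.25) {$c$};
\node at (3.1,-0.95) {$p$};
\node at (2.05,-1.95) {$q$};
\node at (1.1,-3) {$r$};
\node at (5,-1) {\small$(1,5)$};
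\node at (4,-2) {\small$(2,4)$};
\node at (3,-3) {\small$(3,3)$};
\node at (2,-4) {\small$(4,2)$};
\end{tikzpicture}
\caption{The top left corner of a large plat. The shaded boxes form $K$.}
\label{fig: corner}
\end{figure}

A box is \emph{ordinary} if it is not part of a corner tangle. Condition \eqref{eq: single} still holds for ordinary boxes. A region of $D$ is \emph{small} if it is enclosed in an ordinary box or a corner tangle, as $c$ is, and \emph{large} otherwise. An edge is \emph{inner} if it borders a small region. Any other edge either lies on $\partial O$ or is \emph{diagonal}, that is, joins boxes $[i,k]$ and $[i+1,k\pm1]$ and separates two bounded regions. The following is read off from the construction.

\begin{observation}\label{obs}\hfill
\begin{enumerate}
\item Two regions share at most one edge, and the four regions at a crossing are distinct.
\item Inner edges are alternating. Of the four edges leaving a non-empty box or a corner tangle, two opposite ones leave on an over-strand and the other two on an under-strand.
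\item No small region is adjacent to both $p$ and $r$. If $n\ge5$, no small region of $K$ is adjacent to $r$.
\item The edges $e_j$ leave $K$ from distinct crossings, except that $e_3$ and $e_4$ share a crossing when $n\ge5$.
\end{enumerate}
\end{observation}

\section{Surfaces in the link exterior}

\subsection{Curves and walks.}
Let $M$ be the exterior of $L$. At each crossing, join the under-strand to the over-strand by a short vertical \emph{crossing arc}. The regions of $D$ become disks in $M$, bounded by crossing arcs and by arcs in $\partial M$. They cut $M$ into an upper ball $H^+$ and a lower ball $H^-$.

Let $f\colon F\to M$ be a map of a compact surface in general position, and let $\Gamma\subset F$ be the preimage of the regions. It consists of $4$-valent \emph{vertices}, which map to crossing arcs, of \emph{arcs}, which end at vertices or on $\partial F$, and of circles. The pieces into which $\Gamma$ cuts $F$ are the \emph{faces}, and the pieces into which it cuts $\partial F$ are the \emph{segments}. A face has the sign of the ball to which it maps. At a vertex, the boundary of a positive face changes region across an edge of the under-strand, and that of a negative face across an edge of the over-strand. We record this as follows.

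\begin{definition}
A \emph{step} at a crossing $z$ is a passage across one of the four edges at $z$, from one adjacent region to the other. It is \emph{positive} if the edge belongs to the under-strand at $z$, and \emph{negative} otherwise. A \emph{walk} is a sequence of steps of one sign, in which each step starts in the region where the previous one ends, and consecutive steps are at different crossings. Its \emph{length} is the number of steps. A \emph{closed walk} is a non-empty cyclic sequence with the same properties. We do not distinguish a walk from its reverse.
\end{definition}

Each region at $z$ meets exactly one step of each sign at $z$. An alternating edge is crossed by exactly one step of each sign.

\subsection{Taut maps.}
Call $f$ \emph{taut} if no arc joins two vertices over the same crossing, and no disk face is bounded by a circle of $\Gamma$.

\begin{lemma}\label{lem: taut}
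Every map is homotopic rel $\partial F$ to a taut map with no more vertices. If some arc joins two vertices over the same crossing, the number of vertices drops by at least two.
\end{lemma}

\begin{proof}
Such an arc maps to a path in a disk with both ends on the same crossing arc. Pushing the path across the crossing arc removes both vertices. A disk face bounded by a circle maps into a ball, with its boundary in one region, and pushing it through that region removes the circle. The process terminates.
\end{proof}

For a taut map, a boundary component of a face is a circle of $\Gamma$, or a closed walk, or it alternates between segments and walks, which may be empty.

\subsection{Standard position.}
A \emph{meridional compression} of a closed surface $S\subset M$ is a disk in $S^3$ which meets $S$ exactly in its boundary and meets $L$ transversely in one point. We use the following result, which holds for any diagram, alternating or not.

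\begin{lemma}[Menasco {\cite[Lemma 1]{Menasco}}]\label{lem: Menasco}
Suppose that $L$ is non-split and that $S\subset M$ is a closed incompressible surface of positive genus with no meridional compression. Then $S$ can be isotoped so that it meets a small ball about each crossing in a stack of saddles, every face is a disk, and the boundary of every face has at least one step and has at most one step at each crossing.
\end{lemma}

We then say that $S$ is in \emph{standard position}, and call the boundaries of its faces \emph{curves}. Each saddle carries one vertex, and each arc lies on one curve of each sign. No arc joins a crossing to itself. A crossing is \emph{occupied} if there is a saddle at it.

In the corner box $U$, let $t$ be the region just below $x$. Let $g$ and $h$ be the edges at $x$ which separate $t$ from $p$ and from $c$, and let $y$ be the other end of $g$.

\begin{lemma}\label{lem: arcs}
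Let $S$ be in standard position.
\begin{enumerate}
\item The two ends of an alternating edge $e$ are not joined by arcs in both regions adjacent to $e$.
\item If one crossing of a box is occupied then all are, and we call the box \emph{occupied}. No arc in a side region of a box has both ends in that box.
\item If $U$ is occupied then an arc in $t$ joins $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the arcs nearest to $e$ on its two sides both join the ends of $e$. At the end where $e$ belongs to the under-strand they start from the lowest saddle, so a positive step across $e$ connects them. At the other end no positive step crosses $e$, so their positive curve has two steps there, a contradiction.

(2) and (3). Consider a vertical or horizontal twist. The arcs in one of its bigons join the two crossings of the bigon, so its crossings are occupied together. Suppose that an arc in one of the two regions alongside the twist has both ends in the twist. An innermost such arc joins consecutive crossings, which contradicts (1). This proves both claims for boxes which are vertical twists.

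Now let $U$ contain a horizontal twist $W$. Then $t$ lies alongside $W$, and $x$ is the only other crossing on $\partial t$. So every arc in $t$ joins $x$ to $W$, and if $U$ has an occupied crossing then $x$ is joined in $t$ to every crossing of $W$. The only crossings of $U$ on $\partial p$ are the ends of $g$, and the only ones on $\partial c$ are the ends of $h$. Applying (1) to $g$ and $h$ finishes the proof.
\end{proof}

\section{Euler characteristic and weights}

\subsection{Redistributing the Euler characteristic.}
A disk face whose boundary is a closed walk of length $l$ contributes $1-l/4$ to the Euler characteristic. This is positive only for walks of length two, which encircle a non-alternating edge. We move the excess across the arcs which run beside such edges.

For each end of each non-alternating edge $e$ we choose one of the two regions adjacent to $e$, the \emph{flank} of $e$ at that end.
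\begin{itemize}
\item At an ordinary box, the flank is the side region of the box.
\item At $K$, the flank of $e_1$ and of $e_2$ is $p$. If $n\ge5$, the flank of $e_3$ is $q$ and that of $e_4$ is $O$. If $n=3$, the flank of both is $r$.
\end{itemize}
Thus a diagonal edge has different flanks at its two ends, and an edge on $\partial O$ has the same flank at both. For an edge between two boxes of row $1$, this is the bounded region. Two flanks at the same crossing are equal or opposite.

A \emph{joint} of a walk is a pair of consecutive steps. It lies in the region $R$ between them. It \emph{runs along} $e$ if $e$ is a non-alternating edge of $\partial R$ joining the crossings of the two steps. In that case either both steps cross $e$, and the joint is a \emph{U-turn}, or neither does, and it is a \emph{slide}. We let $\tau\in\{0,1,2\}$ be the number of ends at which the flank of $e$ is $R$.

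\begin{definition}
The \emph{weight} of a walk $\omega$ is
\[
w(\omega)=\operatorname{length}(\omega)+\sum_{\text{U-turns}}\tau-\sum_{\text{slides}}\tau .
\]
The weight $w(Q)$ of a face $Q$ of a taut map is the sum of the weights of the walks in $\partial Q$, plus twice the number of segments in $\partial Q$.
\end{definition}

\begin{lemma}\label{lem: Euler}
For a taut map, $4\chi(F)=\sum_Q\big(4\chi(Q)-w(Q)\big)$.
\end{lemma}

\begin{proof}
If there are $v$ vertices and $s$ segments then $\chi(\Gamma\cup\partial F)=-v-s/2$, so $4\chi(F)=\sum 4\chi(Q)-4v-2s$. There are $4v$ steps in all. An arc between two vertices gives one joint of each sign. If one of them is a U-turn then the other is a slide with the same $\tau$, and conversely. So the corrections cancel and $\sum w(Q)=4v+2s$.
\end{proof}

A slide with $\tau>0$ is a \emph{tie}. A tie in $R$ along $e$ \emph{frees} its step at $z$ if $R$ is the flank of $e$ at $z$. So it frees $\tau$ steps. The two regions of a step are adjacent, so a step is freed at most once. The \emph{cost} of a walk is the number of its steps which are not free. Then
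\begin{equation}\label{eq: cost}
w(\omega)=\operatorname{cost}(\omega)+\sum_{\text{U-turns}}\tau\ \ge\ \operatorname{cost}(\omega)\ \ge\ 0 .
\end{equation}

\subsection{Lower bounds for weights.}
The next proposition is proved in Section~\ref{sec: walks}.

\begin{proposition}\label{prop: weights}\hfill
\begin{enumerate}
\item Every closed walk has weight at least $4$. A closed walk of weight $4$ which has a U-turn with $\tau=2$ has length two.
\item A walk of weight at most $2$ between adjacent large regions is a single step.
\item If $n\ge5$, every walk between $(1,3)$ and $(4,2)$ has weight at least $3$.
\item A non-empty walk of weight $0$ joins two small regions which do not lie in the same ordinary box or the same corner tangle.
\end{enumerate}
\end{proposition}

\section{Analysing the walks}\label{sec: walks}

Consider a walk which is closed or has both ends in large regions. Cutting it at all joints in large regions gives its \emph{passes}. Each pass lies in one ordinary box or one corner tangle. Cutting only at those joints in large regions which are not ties gives its \emph{runs}. There are no ties in small regions, and the cost of a walk is the sum of the costs of its runs. We will list the runs of small cost.

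\subsection{Ordinary boxes.}
A pass in an ordinary box is either a \emph{turn} $T$, which is one step between a side region and an end region, or a \emph{traverse} $X$, which is two steps from one side region through a bigon to the other. Each step meets one side region of its box, and we say that it \emph{points} to that region. It is free exactly when its joint there is a tie. The following rules describe all ties between ordinary boxes.

\begin{enumerate}
\item[(R1)] A turn can be free only in a single box. Indeed, in a twisted box the other edge of its crossing on the side region is inner.
\item[(R2)] Let a step in $[i,k]$ be freed along the diagonal edge to an ordinary box $[i+\delta,k+\varepsilon]$, where $\delta,\varepsilon=\pm1$. If the step is a turn, it goes from $(i-\delta,k)$ to $(i,k+\varepsilon)$. In any case the pass beyond the tie is the turn from $(i,k+\varepsilon)$ to $(i+\delta,k+2\varepsilon)$, which points away from the tie.
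\item[(R3)] A tie along an edge of $\partial O$ frees both of its steps. By (R1) and \eqref{eq: single}, such a step in an ordinary box belongs to a traverse.
\item[(R4)] If both steps of a traverse are free, the two ties run along opposite edges of its box, by Observation~\ref{obs}(2).
\end{enumerate}

Write $\Delta i,\Delta k\ge0$ for the differences in row and in column between two bounded regions.

\begin{lemma}\label{lem: ordinary}
A run which meets no corner tangle has one of the following forms.
\begin{enumerate}
\item[(a)] $T^j$, of cost $1$. If $j\ge2$ we call the run \emph{long}. It then moves $j$ units in a fixed diagonal direction, avoids $O$, and has its ends in rows $2,\dots,n-1$ and columns $3,\dots,2m-3$.
\item[(b)] $T^jXT^{j'}$ with $j,j'\ge0$, of cost $2$. It moves $j+j'+2$ columns in one direction and at most $j+j'$ rows.
\item[(c)] $T^jXXT^{j'}$ with $j,j'\in\{0,1\}$, of cost $2$, where the traverses are tied along an edge of $\partial O$. If they lie in row $1$ or $n$, then $\Delta k=4+j+j'$ and $\Delta i=\abs{j-j'}$. If they lie in column $1$ or $2m-1$, then $\Delta i=2+j+j'$ and $\Delta k=\abs{j-j'}$.
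\end{enumerate}
In \textup{(b)} and \textup{(c)} the first and last steps point to the ends of the run.
\end{lemma}

\begin{proof}
By (R2), diagonal ties produce chains of steps which all point onwards, and which continue by turns in a fixed direction. Only the last step of a chain can fail to be free. A chain starts either with a turn, which gives (a), or with half of a traverse, which gives (b). In a long run all turns but the last are in single boxes, so \eqref{eq: single} gives the position of its ends. If there is a tie along $\partial O$, it joins two traverses by (R3). By (R4), each of them can be tied further only to a box in row $2$ or $n-1$, or in column $2$ or $2m-2$. That box is twisted, so the run stops after one turn. This gives (c).
\end{proof}

\subsection{Corner tangles.}
Let $\pi$ be a pass in $K$. The part of its run beyond a tie at an end of $\pi$ is a \emph{tail}. Table~\ref{tab: tails} lists the possible ties for $n\ge5$. The tails follow from (R1)--(R4), since all the boxes named lie in the border. For $n=3$ the list consists of the first three lines and their reflections in the middle row.

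\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|l}
edge & region & frees a step of $\pi$ & tail & end of the tail\\ \hline
$e_1$ & $p$ & yes & $X[1,4]$, possibly then $T[2,5]$ & $(1,5)$ or $(2,6)$\\
$e_2$ & $p$ & yes & $T[2,3]$ & $(2,4)$\\
$e_2$ & $q$ & no & $X[2,3]$, possibly then $T[3,4]$ & $(2,4)$ or $(3,5)$\\
$e_3$ & $q$ & yes & $T[3,2]$ & $(3,3)$\\
$e_3$ & $r$ & no & $X[3,2]$, possibly then $T[4,3]$ & $(3,3)$ or $(4,4)$\\
$e_4$ & $O$ & yes & $X[4,1]$, possibly then $T[5,2]$ & $(4,2)$ or $(5,3)$
\end{tabular}
\medskip
\caption{The tails which stay in ordinary boxes. Each has cost $1$.}
\label{tab: tails}
\end{table}

Observation~\ref{obs} has the following consequences.
\begin{enumerate}
\item[(K1)] The ties of one walk at $K$ run only along $e_1,e_3$ or only along $e_2,e_4$.
\item[(K2)] A pass of length one is not free. It can be tied only as in the fifth line of the table, with $n\ge5$, and then it goes from $O$ to $r$.
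\item[(K3)] A pass of length two joins $O$ to $q$. Indeed, its ends have the same color, they are not $p$ and $r$, and they are distinct since its steps cannot cross the same alternating edge. By (K1), at most one of its steps is free.
\item[(K4)] A pass of length three joins $p$ to $O$ or $q$, up to the reflection if $n=3$.
\end{enumerate}

Only the first and last steps of a pass can be free. So every pass in a corner tangle has cost at least $1$, and hence so does every tail. It follows that
\begin{equation}\label{eq: length}
\text{the run containing $\pi$ has cost at least $\operatorname{length}(\pi)$,}
\end{equation}
with equality exactly when every tail has cost $1$ and frees a step of $\pi$.

In narrow or short plats a box named in the table may belong to another corner tangle. A tail which enters another corner tangle is \emph{exceptional}. There are three cases, and in each we apply the above to the second tangle.
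\begin{enumerate}
\item[(E1)] $m=3$, and the tie runs along $e_1$, or along $e_4$ if $n=3$. The tail begins with a pass of length at least three, and has cost at least $2$.
\item[(E2)] $m=n=3$, the tie is in $q$, and $X[2,3]$ is tied to a pass of the other corner tangle. That pass has length at least two and its first step is not free, so the tail has cost at least $2$.
\item[(E3)] $n=5$, and the tie runs along $e_4$. If the tail has cost $1$, it is a pass of length two and ends in $(4,2)$. If it has cost $2$, it is such a pass followed by $X[4,3]$ and possibly $T[3,4]$, or a pass of length three possibly followed by $T[4,3]$. It then ends in $(4,4)$, $(3,5)$ or $(5,3)$.
\end{enumerate}

\subsection{Runs of small cost.}

\begin{lemma}\label{lem: runs}\hfill
\begin{enumerate}
\item Every run has positive cost. A run of cost $1$ is a single step or a long run. In particular it is a single step if one of its ends is $O$, is marginal, or lies in column $2$.
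\item A run of cost $2$ has one of three types.
\begin{itemize}
\item[(H)] Its ends are bounded, $\Delta k\ge\Delta i+2$, and the step at its left end $(i,k)$ lies in the box $[i,k+1]$.
\item[(V)] Its ends are bounded and lie in rows $2,\dots,n-1$, and $\Delta i\ge \Delta k+2$.
\item[(O)] One end is $O$, and the other is neither $O$ nor marginal.
\end{itemize}
So its ends are distinct and non-adjacent, and no run of cost $1$ joins them.
\item The ends of a run of cost $3$ are distinct.
\item A closed walk of cost at most $3$ has a joint in a large region which is not a tie, and so it splits into runs.
\end{enumerate}
\end{lemma}

\begin{proof}
For runs which meet no corner tangle, (1)--(3) follow from Lemma~\ref{lem: ordinary}, once we check the runs of form (b) with an end in $O$. Such a run starts, say, in a box $[i,1]$ with $4\le i\le n-3$. Columns $2$ and $3$ are twisted, so the run is $X$, $XT$, $TX$ or $TXT$. It ends in $(i,2)$, $(i\pm1,3)$ or $(i\pm2,4)$, and has type (O).

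Now let $\rho$ be a run of cost at most $3$ which meets a corner tangle. Let $\pi$ be a longest pass of $\rho$ in a corner tangle, say in $K$. By \eqref{eq: length} its length is at most three.

\smallskip
\noindent\underline{Length one.} By (K2), either $\rho=\pi$, or $\rho$ has cost $2$ and joins $O$ to $(3,3)$ or $(4,4)$, with $n\ge5$. This is type (O).

\smallskip
\noindent\underline{Length two.} If $\rho$ has cost $2$ then it has at most one tail, and its ends are
\[
O,\ q;\qquad O,\ (3,3)\ \ (n\ge5);\qquad q,\ (4,2)\ \ (n\ge5);\qquad\text{or}\quad q,\ (5,3)\ \ (n\ge7).
\]
These have type (O) or (V). Suppose that $\rho$ has cost $3$. A tail of cost $2$ can then only be as in (E3); there is no other tail, and the ends are $q$ and a region in a row below it. If all tails have cost $1$, one end is among $q,(3,3),(2,4),(3,5),(1,5)$ and the other is among $O,(4,2),(5,3)$.

\smallskip
\noindent\underline{Length three.} Equality holds in \eqref{eq: length}. By (K4), one end of $\rho$ is among $p,(1,5),(2,6),(2,4)$ and the other is among $q,(3,3),O,(4,2),(5,3)$. This completes the proof of (1)--(3).

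\smallskip
(4) Consider a closed walk with no such joint. If it visits no large region, it has no ties and crosses only alternating edges. Its length is then even and is not two, so its cost is at least $4$. Otherwise all its passes are tied at both ends. The chains in Lemma~\ref{lem: ordinary} cannot close up, and the tails in the table stop. So the walk has at least two passes in corner tangles, and each is tied at both ends as in (E1)--(E3). If $n\ge5$, then by (K1) both ties of such a pass lie in the same region, so its length is at least four. If $n=3$, its length is at least two, and only steps meeting $p$ or $r$ can be free. In both cases the pass has cost at least $2$, by (K3) and (K4). So the walk has cost at least $4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: weights}]
(1) By \eqref{eq: cost} we need only consider a closed walk $\omega$ of cost at most $3$. By Lemma~\ref{lem: runs} it consists of two or three runs of cost $1$.

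If $\omega$ visits $O$, then each of these runs has an end which is $O$ or marginal, and is a single step. By the coloring there are two steps. They cross the same edge, so both joints are U-turns and $w(\omega)=2+2$.

If $\omega$ avoids $O$, each run moves in one of the two diagonal directions. To close up using both directions would take four runs. So $\omega$ moves back and forth on one diagonal line, and reverses at least twice. A reversal is a U-turn along a diagonal edge, with $\tau=1$. Hence $w(\omega)\ge 2+2$.

Finally, a closed walk of weight $4$ which has a U-turn with $\tau=2$ visits $O$ and has cost at most $2$. We have just seen that its length is then two.

\smallskip
(2) A long run or a run of cost $2$ has non-adjacent ends. Suppose that the walk consists of two runs of cost $1$. If it visits $O$, both are single steps and its ends have the same color. If not, the second run cannot reverse the first, as the weight would be $3$. So $\Delta i\neq\Delta k$ or $\Delta i\ge2$. In no case are the ends adjacent.

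\smallskip
(3) The two regions are non-adjacent and have different colors, and neither is an end of a long run. So they are not joined by one or two runs of cost $1$. They fit none of the types (H), (V), (O).

\smallskip
(4) By (1) the walk is not closed, and by \eqref{eq: cost} all its steps are free. Take the first step which is freed by the joint before it; the last step is one such. That joint frees both of its steps, so it runs along an edge of $\partial O$. By (R3) and (K2) both steps lead to small regions, where there are no ties. So they are the first two steps of the walk. Repeating the argument, the walk is a concatenation of such pairs. By (R4) and (K3), no pass of length two is tied along $\partial O$ at both ends. Hence there is just one pair, and the claim follows.
\end{proof}

\section{Excluding spheres, annuli and tori}

\subsection{Spheres and annuli.}
By \eqref{eq: cost} and Proposition~\ref{prop: weights}(1), a face $Q$ of a taut map satisfies
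\begin{equation}\label{eq: nonpositive}
4\chi(Q)-w(Q)\le0,
\end{equation}
unless possibly it is a disk with exactly one segment.

\begin{corollary}\label{cor: nonsplit}
The link $L$ is non-split.
\end{corollary}

\begin{proof}
For a taut map of a sphere with $\Gamma\ne\emptyset$, Lemma~\ref{lem: Euler} and \eqref{eq: nonpositive} would give $8\le0$. So every map of a sphere to $M$ is homotopic into $H^+$ or $H^-$, and $\pi_2(M)=0$.
\end{proof}

A meridian in $\partial M$ around an edge $e$ crosses the two regions adjacent to $e$ once each. If $n\ge5$, let $\gamma$ be a loop, based in the region $(1,3)$, which crosses $(1,3)$ and $(4,2)$ once each and meets no other region. A \emph{test loop} is a meridian around an edge or a positive power of $\gamma$.

\begin{lemma}\label{lem: annuli}
Let $f\colon F\to M$ be a map of an annulus whose boundary curves are test loops. After a homotopy which slides meridians along $\partial M$ and fixes powers of $\gamma$, every arc which meets $\partial F$ joins the two boundary circles.
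\end{lemma}

\begin{proof}
Choose $f$ taut and with the least number of vertices under such homotopies. No arc joins a meridian around $e$ to a vertex over an end $z$ of $e$. Otherwise, sliding the meridian past $z$ would add one vertex over $z$, and Lemma~\ref{lem: taut} would then remove two.

Let $Q$ be a disk face bounded by one segment and a walk $\omega$. We claim that $w(\omega)\ge3$. If the segment lies on a power of $\gamma$, this is Proposition~\ref{prop: weights}(3). Let it lie on a meridian around $e$. Then $\omega$ joins the regions adjacent to $e$, and its first and last steps are not at an end of $e$. If $e$ is non-alternating, these regions are large and Proposition~\ref{prop: weights}(2) applies. If $e$ is alternating, close $\omega$ up by the step of the same sign across $e$. This creates no U-turn, so it adds at most $1$ to the weight, and Proposition~\ref{prop: weights}(1) applies.

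So \eqref{eq: nonpositive} holds for all faces, strictly for disks with one segment. By Lemma~\ref{lem: Euler} it is always an equality. Hence a face meeting $\partial F$ is a disk bounded by two segments and two walks of weight $0$. Suppose that one of the walks is non-empty. By Proposition~\ref{prop: weights}(4), the segments lie on meridians around inner edges with no common crossing. Replacing each segment by a step across its edge gives a closed walk of weight at most $2$, which is impossible.

Thus every arc which starts on $\partial F$ also ends there. If one had both ends on the same circle, an outermost such arc would cut off a face with one segment.
\end{proof}

\begin{corollary}\label{cor: prime}
The link $L$ is prime.
\end{corollary}

\begin{proof}
Otherwise $M$ contains an essential annulus bounded by meridians. After applying Lemma~\ref{lem: annuli}, the two meridians cross the same two regions, so they lie around the same edge. A spanning arc then lies in a region and has both ends on that edge, so it is homotopic into $\partial M$ rel its ends. This cannot happen for an essential annulus.
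\end{proof}

\begin{corollary}\label{cor: Seifert}
The manifold $M$ is not Seifert fibered.
\end{corollary}

\begin{proof}
Suppose that it is. Since $M$ contains no Klein bottle, the base is orientable. So the fibers can be oriented coherently, and a regular fiber is a non-trivial central element of $\pi_1(M)$.

Let $n\ge5$. An element which commutes with $\gamma^j$, $j\ge1$, is represented by a spanning arc of a singular annulus whose boundary curves are both $\gamma^j$. By Lemma~\ref{lem: annuli} we may assume that another spanning arc maps into the region $(1,3)$. So the element is a power of $\gamma$. Taking $j=1$, the fiber is a non-zero power of $\gamma$. That power is central, so $\gamma$ generates $\pi_1(M)$. Then $\pi_1(M)=H_1(M)$ is generated by a meridian, and $\gamma$ is homotopic to a meridian. Lemma~\ref{lem: annuli} now shows that $(1,3)$ and $(4,2)$ are adjacent, which is false.

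Let $n=3$, and let $\Sigma$ be the four-punctured sphere around $K$. The double branched cover of $K$ is Seifert fibered over a disk, with exceptional fibers of orders $\abs{a_{1,1}},\abs{a_{3,1}}\ge2$, and similarly for the right corner tangle. The tangle outside $\Sigma$ is built from the right corner tangle by adding, alternately, a box of row $2$ and a pair of boxes from rows $1$ and $3$. Each addition glues a Seifert fibered space over an annulus to the double cover. So the covers of both sides of $\Sigma$ have incompressible boundary, and $\Sigma$ is incompressible. As $\partial M$ consists of tori and $\chi(\Sigma)<0$, it is essential, and hence isotopic to a surface transverse to the fibers \cite[Theorem VI.34]{Jaco}. Such a surface does not separate, because the fibers are coherently oriented. But $\Sigma$ separates.
\end{proof}

\subsection{Tori.}
Assume for contradiction that $M$ contains an essential torus $S$. A meridional compression would turn $S$ into a sphere meeting $L$ twice, and since $L$ is prime, $S$ would be compressible or boundary parallel. So by Lemma~\ref{lem: Menasco} we may put $S$ in standard position. Lemma~\ref{lem: Euler} and \eqref{eq: nonpositive} show that \emph{every curve has weight exactly $4$}, and hence cost at most $4$.

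\begin{lemma}\label{lem: reaches top}
Some box of row $1$ is occupied.
\end{lemma}

\begin{proof}
Let $[i,k]$ be an occupied box with $i$ least, and suppose that $i\ge2$. If it is not a corner box, an arc leaves its top crossing in the region $(i-1,k)$, and all other crossings of this region lie in earlier rows. If it is a corner box, say $[n,2]$, an arc leaves it in the side region $(n,1)$. By Lemma~\ref{lem: arcs}(2) this arc ends in another box, which lies in an earlier row. Both cases contradict the choice of $i$.
\end{proof}

\begin{lemma}\label{lem: both sides}
Let $e$ be a non-alternating edge between two boxes of row $1$. If an arc joins the ends of $e$ in the bounded region adjacent to $e$, then an arc joins them in $O$.
\end{lemma}

\begin{proof}
One of the two curves through the given arc has a U-turn there, with $\tau=2$. By Proposition~\ref{prop: weights}(1) this curve has length two. Its other arc is the required one.
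\end{proof}

\begin{lemma}\label{lem: corners}
The corner boxes of row $1$ are not occupied.
\end{lemma}

\begin{proof}
Suppose that $U$ is occupied. After taking a mirror image we may assume that $e_1$ belongs to the under-strand at $x$. Then so does $h$, while $g$ belongs to the under-strand at $y$. Positive curves can be tied at $K$ only along $e_2$ and $e_4$. Let $x'$ be the other end of $e_1$.

\medskip
\noindent\underline{Step 1.} \emph{The edge $e_1$ is non-alternating, and an arc in $p$ joins $y$ to $x'$.}

By Lemma~\ref{lem: arcs}(3) an arc in $t$ joins $y$ to $x$. The positive curve through it has a pass $\pi$ which begins with the steps $p\to t\to c$, at $y$ and at $x$. The run $\rho$ containing $\pi$ starts in $p$ or in $(2,4)$. By Lemma~\ref{lem: arcs}(2), the third step of $\pi$ is not in $U$. It does not lead to $q$: the edge between $c$ and $q$ is alternating and leaves $U$ opposite $e_1$, so its positive step is in $U$. Hence it leads to $O$, or else $n=3$ and it leads to a small region of the lower corner box.

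In the second case, \eqref{eq: length} shows that $\pi$ has length four, that its tails have cost $1$, and that $\rho$ is the whole curve. Then $\pi$ ends in $r$, and $\rho$ ends in $r$, $(3,5)$ or $(2,6)$. So $\rho$ does not close up, a contradiction.

Thus $\pi$ has length three and ends in $O$. A tail there has cost at most $2$, so by the table and (E3), $\rho$ ends in $O$ or in a row below the second. Again $\rho$ does not close up. So it has cost $3$, it ends in $O$, $(4,2)$ or $(5,3)$, and a run of cost $1$ joins this end to $p$ or $(2,4)$. By Lemma~\ref{lem: runs}(1), the only possibility is a single step from $O$ to $p$. This step crosses $e_1$. The curve already has a step at $x$, so it is at $x'$. This proves Step~1.

\medskip
\noindent\underline{Step 2.} \emph{Every arc from $x$ in $p$ ends at $x'$, and $m\ge4$.}

The crossings $y,x,x'$ are consecutive on $\partial p$. So the arc of Step~1 forces every arc from $x$ in $p$ to end at $y$ or $x'$, and Lemma~\ref{lem: arcs}(2) excludes $y$. In particular there are more saddles at $x'$ than at $x$. If $m=3$, then $x'$ is the top crossing of the right corner box, and by symmetry there are also more saddles at $x$ than at $x'$. Hence $m\ge4$, and $x'$ lies in the ordinary box $[1,4]$.

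\medskip
\noindent\underline{Step 3.} By Lemma~\ref{lem: both sides} an arc in $O$ joins $x'$ to $x$. The negative curve through it makes a turn at $x'$ from $(1,5)$ to $O$, which is a run by itself. The next run $\rho'$ begins with the step from $O$ to $c$ at $x$, so its cost is $2$ or $3$.

If the cost is $2$, then $\rho'$ ends in $q$ or $(3,3)$. No run of cost $1$ joins either region to the marginal region $(1,5)$, so the curve cannot close up. If the cost is $3$, then $\rho'$ ends in $(1,5)$. Its first pass has length at most three and so does not return to $O$. As $m\ge4$, its tail is not exceptional. Every such tail which ends in $(1,5)$, including the reflected ones for $n=3$, has its last step in $[1,4]$. So an arc in $(1,5)$ has both ends in $[1,4]$, contrary to Lemma~\ref{lem: arcs}(2).
\end{proof}

\begin{proposition}\label{prop: atoroidal}
The manifold $M$ contains no essential torus.
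\end{proposition}

\begin{proof}
Let $S$ be as above. By Lemmas~\ref{lem: reaches top} and~\ref{lem: corners}, row $1$ has a leftmost occupied box $B=[1,k]$, and it is ordinary. Let $\lambda=(1,k-1)$, and let $z$ be the top crossing of $[2,k-1]$, which is not on $\partial O$. The crossings on $\partial\lambda$ are $z$ and crossings of $B$ and of $[1,k-2]$. So every arc which leaves $B$ in $\lambda$ ends at $z$.

We first show that no curve is tied at $B$ along an edge of $\partial O$. Such an edge would lead to the occupied, hence ordinary, box $[1,k+2]$. By Lemma~\ref{lem: both sides} an arc in $O$ joins its ends. The curve which has a slide at this arc contains two turns $\lambda\to O\to(1,k+3)$, and each is a run by itself. The rest of the curve has cost at most $2$, returns from $(1,k+3)$ to $\lambda$, and has its last step at $z$. It is not a run of cost $2$, for that would have type (H) and its last step would lie in $B$. So it consists of two single steps, and these must pass through $O$. This is impossible, since $z\notin\partial O$.

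Now fix a sign. Since $B$ is twisted and occupied, some curve of this sign traverses $B$. Let $\rho$ be the run containing the traverse. By the previous paragraph, (R1) and (R4), it is either the traverse alone, or the traverse and one turn in row $2$. It has type (H). By Lemma~\ref{lem: runs}, the rest of the curve is a run of cost $2$ or two runs of cost $1$. A run of cost $2$ would also have type (H), with the same left end as $\rho$. The arc there would have both ends in one box, contrary to Lemma~\ref{lem: arcs}(2). So there are two runs of cost $1$.

One end of $\rho$ lies in row $1$, and the run there is a single step to $O$ or to row $2$. No run of cost $1$ leads from $O$ or from row $2$ to a region in row $2$. Hence the other end of $\rho$ is also in row $1$. The curve is thus the traverse followed by two single steps from $(1,k+1)$ back to $\lambda$. The last of them is at $z$, so the region between them is $(2,k)$.

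We have found a step of the chosen sign at $z$, across the edge between $(2,k)$ and $\lambda$. But the sign was arbitrary, and this edge cannot belong to both strands at $z$.
\end{proof}

\subsection{Hyperbolicity and sharpness.}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The manifold $M$ is irreducible by Corollary~\ref{cor: nonsplit}, is not Seifert fibered by Corollary~\ref{cor: Seifert}, and contains no essential torus by Proposition~\ref{prop: atoroidal}. By \cite{Thurston} its interior has a complete hyperbolic metric of finite volume.
\end{proof}

Corollary~\ref{cor: main} is a special case. We finish with the examples promised in the introduction.

\begin{proposition}\label{prop: sharp}
The following plats are not hyperbolic.
\begin{enumerate}
\item For any $m$ and $n$, the plat with all $a_{i,j}=1$.
\item The plat with $m=n=3$ and rows $(2,2)$, $(2,-1,2)$, $(-2,-2)$.
\item The plat with $m=9$ and $n=5$ whose third row is $(2,2,0,0,0,0,2,2)$, and whose other entries are $2$ above this row and $-2$ below it.
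\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every edge of the plat which is not on $\partial O$ is non-alternating. Cut the link at one point of each edge on $\partial O$. Each resulting arc has only over-crossings or only under-crossings. The arcs of the first kind have disjoint projections and can be swung over into $O$. This leaves no crossings, so the link is trivial.

(2) The left corner tangle contains a closed component. After a flype it is a ring around two parallel strands. The ring is parallel to a curve on the boundary sphere of the tangle, namely the curve which would bound a disk if the tangle were replaced by a vertical twist with coefficient $a_{2,1}=2$. The same holds on the right. Making both replacements gives the pretzel link $P(2,-1,2)$, which is the trivial link of two components. The shell between the two spheres contains one crossing and is a product, so it follows that the two curves are isotopic in it. Hence the two rings cobound an essential annulus. This is the second of the exceptional arborescent families of Bonahon and Siebenmann, see \cite{FG}.

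(3) The powers of $\sigma_7,\sigma_9,\sigma_{11}$ in rows $2$ and $4$ cancel. Then so do the powers of $\sigma_8,\sigma_{10}$ in rows $1$ and $5$. Strands $9$ and $10$ now form a split component.
\end{proof}

\end{document}
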